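\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\MP}{\mathcal P}
\newcommand{\MQ}{\mathcal Q}
\newcommand{\MA}{\mathcal A}
\newcommand{\MB}{\mathcal B}
\newcommand{\MC}{\mathcal C}
\newcommand{\MW}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{example}[equation]{Example}

\title{Polyominoes with at most one hole are Knutson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

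\begin{abstract}
We prove that the ideal of inner $2$-minors of every polyomino with at most one hole is a Knutson ideal. The same holds for every collection of cells with at most one hole, and for any number of holes arranged in a chain. These ideals therefore have square-free initial ideals, are radical, and define $F$-pure rings in every prime characteristic. Their irreducible components are normal and Cohen--Macaulay.

The proof rests on a combinatorial criterion for a lattice ideal to be Knutson, which also applies to the toric ideals of all chordal bipartite graphs. Finally, we give a collection of cells with two holes whose ideal is prime but has no square-free initial ideal, and so is not Knutson.
\end{abstract}

\maketitle

\section{Introduction}

A polyomino is a finite edge-connected set of cells of the square grid. Qureshi \cite{Q} attached to a polyomino $\MP$, and more generally to a collection of cells, the ideal $I_\MP$ generated by the $2$-minors given by the rectangles inside $\MP$. The ideals of $2$-minors of generic matrices and of ladders are the basic examples. Polyomino ideals are a testing ground for a problem that comes from algebraic statistics \cite{DES}: to decide when a set of $2$-minors of a generic matrix generates a prime or a radical ideal.

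If $\MP$ has no hole, then $I_\MP$ is prime \cite{HM,QSS,CNU1}. Primality is also known for several families with holes, such as a rectangle with a convex hole \cite{HQ} and collections with suitable quadratic Gr\"obner bases \cite{MRR2,WG}. But one hole is enough to destroy primality, by the zig-zag walks of Mascia, Rinaldo and Romeo \cite{MRR1}. For non-prime ideals, the literature establishes radicality for special shapes, such as closed paths \cite{CNU2}, weakly closed paths \cite{KKV}, zig-zag collections \cite{CJN} and cross polyominoes. We refer to the survey \cite{NQ}.

Koley, Kotal and Veer \cite{KKV} proposed to approach radicality through Knutson ideals \cite{Kn,CV}. Being Knutson is much stronger than being radical: it provides a square-free Gr\"obner degeneration which is compatible with sums, and a Frobenius splitting in prime characteristic. They proved this property for simple thin polyominoes, ladder polyominoes, closed paths, weakly closed paths, a class of thin collections, and, under an extra hypothesis, the complement of one parallelogram polyomino in another. Their work leaves open which polyominoes are Knutson, even among those without holes.

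In this article we show that \emph{every collection of cells with at most one hole is Knutson}, whatever its shape and the shape of the hole (Theorem~\ref{thm:main}). This covers all the families in Sections 3, 4 and 6 of \cite{KKV}, and removes the extra hypothesis from \cite[Theorem 6.2]{KKV}. The theorem also allows any number of holes, provided that they form a chain (Definition~\ref{def:chain}). In particular it yields non-prime radical polyomino ideals with any positive number of holes. For all these collections we obtain a Gr\"obner basis of square-free binomials, $F$-purity, and normality of the irreducible components (Corollary~\ref{cor:main}). The bound of one hole is optimal for collections of cells, even prime ones: we give a prime collection with two holes whose ideal has no square-free initial ideal at all (Theorem~\ref{thm:two}). We do not classify the Knutson collections with two or more holes, and the thin class of \cite[Section 5]{KKV} is not contained in ours.

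To prove that an ideal is Knutson one has to produce a polynomial $f$ with square-free initial term. In \cite{KKV}, as in the work on determinantal and ladder determinantal ideals \cite{Se2,DMNSV}, $f$ is a product of determinants. We construct the monomials of $f$ directly. Their exponent vectors are chosen one coordinate at a time, and it suffices that two consecutive integers be available at every step (Theorem~\ref{thm:criterion}). A system of inequalities guarantees this for chordal bipartite graphs, whose toric ideals are therefore Knutson (Theorem~\ref{thm:chordal}). To treat holes we cut $\MP$ along strips of cells, and show that the inequalities hold for every choice made on these strips.

Several ingredients come from earlier work. The passage from polyominoes without holes to chordal bipartite graphs is due to \cite{QSS,CNU1}, and $\Gamma$-free orderings were used for the Gr\"obner bases of these graphs in \cite{OH}. Adding one cell at a time, and writing $I_\MP$ as a sum of ideals of collections without holes that are Knutson for the same $f$, are ideas from \cite{KKV}. A related problem, that of lifting Frobenius splittings one variable at a time, is studied in \cite{Kn,DGKRS}.

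The article has five further sections. Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:lattice} proves the criterion for lattice ideals. Section~\ref{sec:chordal} applies it to chordal bipartite graphs and to collections without holes. Section~\ref{sec:holes} proves the main theorem, and Section~\ref{sec:two} contains the example with two holes.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a field, $V$ is a finite set, $S=K[x_v\mid v\in V]$ and $T=K[x_v^{\pm1}\mid v\in V]$. We write $\one\in\ZZ^V$ for the all-ones vector, so that $x^{\one}$ is the product of the variables. If $L\subseteq\ZZ^V$ is a lattice with basis $\lambda_1,\dots,\lambda_h$, its lattice ideal is
\[
I_L=(x^{\lambda_1}-1,\dots,x^{\lambda_h}-1)T\cap S .
\]
If $L$ is saturated, that is, if $\ZZ^V/L$ is torsion-free, then $I_L$ is a prime ideal, called a toric ideal.

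\subsection{Polyominoes}
A \emph{cell} is a closed unit square with vertices in $\ZZ^2$. A \emph{collection of cells} $\MP$ is a non-empty finite set of cells. It is a \emph{polyomino} if any two of its cells are joined by a sequence of its cells in which consecutive ones share an edge. We write $|\MP|\subset\RR^2$ for the union of the cells and take $V=V(\MP)=|\MP|\cap\ZZ^2$.

An \emph{inner interval} is a rectangle which is a union of cells of $\MP$. If it has lower-left and upper-right corners $a,b$ and other corners $c,d$, its \emph{inner minor} is $x_ax_b-x_cx_d$. The inner minors generate $I_\MP$, and $K[\MP]=S/I_\MP$. For $\MQ\subseteq\MP$ we regard $I_\MQ$ as an ideal of $S$.

A \emph{hole} of $\MP$ is a bounded connected component of $\RR^2\setminus|\MP|$, and $\MP$ is \emph{simple} if it has no hole. A \emph{cell of a hole} is a cell whose interior lies in the hole. A \emph{strip} is a maximal horizontal run of consecutive cells of $\MP$.

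For a cell $C$, let $\lambda_C\in\ZZ^V$ have entry $1$ at the lower-left and upper-right corners of $C$, entry $-1$ at the other two corners, and $0$ elsewhere. These vectors are unitriangular with respect to the lower-left corners. So they form a basis of a saturated lattice $L_\MP$. The exponent vector of an inner minor is the sum of the $\lambda_C$ over the cells of its interval. Hence $I_\MP T\cap S=I_{L_\MP}$.

\subsection{Knutson ideals}
\begin{definition}[\cite{CV}]
Let $f\in S$ have square-free initial term for a monomial order $<$. Let $\MC_f$ be the smallest set of ideals which contains $(f)$, is closed under sums and intersections, and contains $I:J$ whenever $I\in\MC_f$ and $J$ is any ideal. An ideal is \emph{Knutson} if it lies in some $\MC_f$. A collection of cells $\MP$ is \emph{Knutson} if $I_\MP$ is.
\end{definition}

\begin{theorem}[\cite{Kn,CV,Se1}]\label{thm:knutson}
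Let $I,J\in\MC_f$.
\begin{enumerate}
\item The ideal $\ini_<(I)$ is square-free, so $I$ is radical. The minimal primes of $I$ lie in $\MC_f$.
\item $\ini_<(I+J)=\ini_<(I)+\ini_<(J)$.
\item If $K$ has prime characteristic, $f$ is homogeneous and $\ini_<(f)=x^{\one}$, then $S/I$ is $F$-pure.
\end{enumerate}
\end{theorem}

We also use that a homogeneous toric ideal with a square-free initial ideal defines a normal ring \cite[Proposition 13.15]{St}, which is then Cohen--Macaulay \cite{Ho}.

\subsection{Bipartite graphs}
Let $G$ be a finite bipartite graph. We call the vertices of its two sides \emph{rows} and \emph{columns}, write $N(r)$ for the set of columns adjacent to a row $r$, and take for $V$ the set of edges. Let $L_G\subseteq\ZZ^V$ be the saturated lattice of vectors whose row sums and column sums all vanish. The toric ideal of $G$ is $I_G=I_{L_G}$. The binomials of the cycles of $G$ form a universal Gr\"obner basis of $I_G$ \cite[Proposition 8.11]{St}.

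The graph $G$ is \emph{chordal bipartite} if every cycle of length at least six has a chord. In that case the $4$-cycles generate $L_G$, and their binomials generate $I_G$ \cite{OH}. Total orders on the rows and on the columns form a \emph{$\Gamma$-free ordering} if
\begin{equation}\label{eq:gamma}
r<r',\quad c<c',\quad c,c'\in N(r),\quad c\in N(r')\qquad\Longrightarrow\qquad c'\in N(r').
\end{equation}
Every chordal bipartite graph has a $\Gamma$-free ordering \cite{HKS,Lu}.

\section{Knutson lattice ideals}\label{sec:lattice}

In this section we reduce the Knutson property of a toric ideal to the existence of a certain finite set of lattice points.

\begin{definition}
Let $L\subseteq\ZZ^V$ have the ordered basis $\lambda_1,\dots,\lambda_h$, and let $u^0\in\ZZ^V$. Let $X_0$ consist of the empty sequence. For $1\le i\le h$, form $X_i\subset\ZZ^i$ by choosing an integer $\kappa_p$ for each $p\in X_{i-1}$, and replacing $p$ by the two sequences $(p,\kappa_p)$ and $(p,\kappa_p-1)$. Their signs are $\sgn(p)$ and $-\sgn(p)$ respectively, and the empty sequence has sign $1$. We call
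\[
X=\{u^0+t_1\lambda_1+\dots+t_h\lambda_h\mid t\in X_h\},
\]
with the signs inherited from $X_h$, a \emph{branching set} in $u^0+L$. It is \emph{admissible} if all entries of all $u\in X$ are at least $-1$. It is \emph{centred} if $u^0=0$ and $\kappa_p=0$ whenever $p$ consists of zeros.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $L\subseteq\ZZ^V$ be a saturated lattice with basis $\lambda_1,\dots,\lambda_h$, where $h\ge1$ and the entries of each $\lambda_i$ add up to zero. Let $X$ be an admissible centred branching set in $L$, and put
\[
f=\sum_{u\in X}\sgn(u)\,x^{\one+u}.
\]
Then $f$ is a homogeneous polynomial, and $\ini_<(f)=x^{\one}$ for some monomial order $<$. For every $1\le i\le h$, the ideal of the lattice $\ZZ\lambda_i+\dots+\ZZ\lambda_h$ lies in $\MC_f$.
\end{theorem}

\begin{proof}
Since $X$ is admissible, $f$ is a polynomial, and it is homogeneous of degree $|V|$. Extend the coordinates $t_1,\dots,t_h$ on $L$ to linear forms on $\ZZ^V$. Compare monomials by degree, then by $t_1,\dots,t_h$ in turn, and then lexicographically. This is a monomial order. Since $X$ is centred, $0\in X_h$ and the first non-zero entry of any other $t\in X_h$ is $-1$. Thus $\ini_<(f)=x^{\one}$.

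Let $\mathcal D=\{IT\mid I\in\MC_f\}$. This family contains $fT$, and is closed under sums and under colons by elements of $T$. Moreover $IT\cap S=I:(x^{\one})^N$ for large $N$. Hence $\mathfrak a\cap S\in\MC_f$ for every $\mathfrak a\in\mathcal D$. Put
\[
z_i=x^{\lambda_i},\qquad \mathfrak p_i=(z_{i+1}-1,\dots,z_h-1)T,\qquad F_i=\sum_{t\in X_i}\sgn(t)\,z_1^{t_1}\cdots z_i^{t_i}.
\]
It suffices to show that $\mathfrak p_0,\dots,\mathfrak p_{h-1}\in\mathcal D$.

As $L$ is saturated, $T/\mathfrak p_i$ is a Laurent polynomial ring having $z_1,\dots,z_i$ among its coordinates. In particular it is a domain in which $F_i\neq0$. For $i\ge1$, the definition of $X_i$ gives
\[
F_i=(1-z_i^{-1})H_i,\qquad H_i=\sum_{p\in X_{i-1}}\sgn(p)\,z_1^{p_1}\cdots z_{i-1}^{p_{i-1}}z_i^{\kappa_p}\equiv F_{i-1}\pmod{z_i-1}.
\]
Let $\mathfrak a_i=\mathfrak p_i+(F_i)$. Then $\mathfrak a_h=fT\in\mathcal D$. Suppose that $\mathfrak a_i\in\mathcal D$ for some $i\ge1$. Computing in the domain $T/\mathfrak p_i$, we find
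\[
\mathfrak a_i:H_i=\mathfrak p_{i-1},\qquad \mathfrak a_i:(1-z_i^{-1})=\mathfrak p_i+(H_i).
\]
Both ideals lie in $\mathcal D$, and so does their sum $\mathfrak p_{i-1}+(H_i)=\mathfrak a_{i-1}$. Descending induction on $i$ finishes the proof.
\end{proof}

\begin{example}
Let $\MP$ be a single cell $C$, with inner minor $x_ax_b-x_cx_d$. Then $X=\{0,-\lambda_C\}$ is an admissible centred branching set in $L_\MP$, and $f=x_cx_d(x_ax_b-x_cx_d)$.
\end{example}

\section{Chordal bipartite graphs and simple polyominoes are Knutson}\label{sec:chordal}

\subsection{Chordal bipartite graphs}

\begin{theorem}\label{thm:chordal}
Let $G$ be a chordal bipartite graph which is not a forest. Then $I_G$ is a Knutson ideal.
\end{theorem}

We first set up notation, and then construct branching sets in suitable cosets of $L_G$. The cosets will be needed in Section~\ref{sec:holes}.

\begin{discussion}\label{disc:gamma}
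Fix a $\Gamma$-free ordering of $G$. Discard isolated rows and number the others $1,\dots,n$. Order the edges $(r,c)$ first by row and then by column. Call $(r,c)$ \emph{free} if there are edges $(r,c')$ and $(r',c)$ with $c'>c$ and $r'>r$. By \eqref{eq:gamma}, $(r',c')$ is then an edge, so $(r,c)$ is the first edge of a $4$-cycle.

Let $e_1<\dots<e_h$ be the free edges. Using these $4$-cycles, choose $\mu_i\in L_G$ with entry $1$ at $e_i$ and entry $0$ at all earlier edges. The first edge in the support of a non-zero vector of $L_G$ is free, since its row and its column each contain another edge of the support. It follows that $\mu_1,\dots,\mu_h$ is a basis of $L_G$.

Let $u=u^0+\sum t_i\mu_i$. The entries of $u$ before $e_i$, and the difference $u_{e_i}-t_i$, depend only on $t_1,\dots,t_{i-1}$. So we can build a branching set in $u^0+L_G$ by running through the edges in order. At a free edge we offer two consecutive integers as values of $u$, depending on the earlier values. At any other edge the value is forced. Every sequence of choices extends to a vector of $u^0+L_G$.

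A \emph{tail} of a row $r$ is a set $\{c'\in N(r)\mid c'\ge c\}$ with $c\in N(r)$. Let $\MW_r$ be the family of all unions $A_1\cup\dots\cup A_q$, where $q\ge1$, each $A_i$ is a tail of some row $r'\ge r$, and each $A_i$ with $i>1$ meets an earlier one. By \eqref{eq:gamma}, a tail of a row $r'>r$ meets $N(r)$ in a tail of $r$ or not at all. Therefore
\begin{equation}\label{eq:trace}
W\in\MW_{r+1}\quad\Longrightarrow\quad W\cap N(r)\text{ is empty or a tail of }r.
\end{equation}
For a function $b$ on the columns, we write $b(W)=\sum_{c\in W}b_c$.
\end{discussion}

\begin{proposition}\label{prop:branch}
Let $u^0\in\ZZ^V$ have all row sums zero, and let $b_c$ be its column sums. Suppose that $b(W)\ge-1$ whenever $W$ is a single column or $W\in\MW_1$. Then $u^0+L_G$ contains an admissible branching set with respect to $\mu_1,\dots,\mu_h$. If $u^0=0$, it can be taken to be centred.
\end{proposition}

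\begin{proof}
Suppose that the entries of $u$ in the rows before $r$ have been chosen. Put $b^r_c=b_c-\sum_{r'<r}u_{r'c}$. For every extension $u\in u^0+L_G$ of these choices, the row sums vanish and $b^r_c=\sum_{r'\ge r}u_{r'c}$. We maintain the condition
\begin{equation}\label{eq:inv}
b^r(W)\ge-1\quad\text{whenever $W$ is a single column or $W\in\MW_r$.}
\end{equation}
It holds for $r=1$ by hypothesis. Assume it for $r$, and write
\[
N(r)=\{c_1<\dots<c_d\},\qquad N_j=\{c_j,\dots,c_d\},\qquad u_j=u_{rc_j},\qquad \beta_j=b^r_{c_j}.
\]
Let $\sigma_j=-(u_1+\dots+u_{j-1})$, which equals $u_j+\dots+u_d$ in every extension. Define
\[
m_j=\min\{b^r(W)\mid W\in\MW_r,\ W\cap N(r)=N_j\}\quad(1\le j\le d),\qquad m_{d+1}=0 .
\]
The minimum exists because $N_j\in\MW_r$. We have
\begin{equation}\label{eq:m}
\beta_j\ge-1,\qquad m_j\ge-1,\qquad m_j\le\beta_j+m_{j+1}\qquad(1\le j\le d).
\end{equation}
The first two inequalities follow from \eqref{eq:inv}. For the third with $j<d$, take $W$ attaining $m_{j+1}$ and note that $W\cup\{c_j\}=W\cup N_j\in\MW_r$. For $j=d$, use $W=N_d$.

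We will fill row $r$ so that, for every sequence of choices,
\begin{equation}\label{eq:goal}
-1\le u_j\le1+\beta_j\qquad\text{and}\qquad\sigma_j\le1+m_j\qquad(1\le j\le d).
\end{equation}
This implies \eqref{eq:inv} for $r+1$. Indeed, $b^{r+1}_{c_j}=\beta_j-u_j\ge-1$, and the sets disjoint from $N(r)$ are unaffected. If $W\in\MW_{r+1}$ meets $N(r)$, then $W\cap N(r)=N_j$ for some $j$ by \eqref{eq:trace}, and
\[
b^{r+1}(W)=b^r(W)-\sigma_j\ge m_j-(1+m_j)=-1 .
\]

By \eqref{eq:gamma}, the columns of $N(r)$ which are adjacent to no later row form an initial segment $c_1,\dots,c_s$, where $0\le s\le d$. The edge $(r,c_j)$ is free exactly when $s<j<d$. We start with $\sigma_1=0\le1+m_1$ and treat the three kinds of edges in turn.

\smallskip
\emph{The edges with $j\le s$.} The column sum forces $u_j=\beta_j$, which satisfies \eqref{eq:goal}. By \eqref{eq:m}, $\sigma_{j+1}=\sigma_j-\beta_j\le1+m_j-\beta_j\le1+m_{j+1}$. If $s=d$, the row is complete.

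Assume that $s<d$. We claim that $\sigma_{s+1}\ge-1$. Delete the rows $1,\dots,r$ from $G$, and let $W$ be the set of columns in the connected component of $c_{s+1}$. Then $W\in\MW_{r+1}$, and $W\cap N(r)=N_{s+1}$ by \eqref{eq:gamma}. In any extension $u$, the entries on the edges of this component add up to zero, because the row sums vanish. Hence $\sigma_{s+1}=b^r(W)\ge-1$.

\smallskip
\emph{The edges with $s<j<d$.} Assume that $-1\le\sigma_j\le1+m_j$. We need $-1\le u_j\le1+\beta_j$, and we need $\sigma_{j+1}=\sigma_j-u_j$ to lie between $-1$ and $1+m_{j+1}$. Together these conditions read
\[
\alpha:=\max\{-1,\ \sigma_j-1-m_{j+1}\}\ \le\ u_j\ \le\ \min\{1+\beta_j,\ \sigma_j+1\}.
\]
By \eqref{eq:m} and the assumption on $\sigma_j$,
\[
-1\le\beta_j,\qquad -1\le\sigma_j,\qquad \sigma_j-1-m_{j+1}\le m_j-m_{j+1}\le\beta_j,\qquad \sigma_j-1-m_{j+1}\le\sigma_j .
\]
So $\alpha\le\min\{\beta_j,\sigma_j\}$, and both $\alpha$ and $\alpha+1$ satisfy the conditions. We offer these two values.

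\smallskip
\emph{The edge with $j=d$.} The row sum forces $u_d=\sigma_d$, and $-1\le\sigma_d\le1+m_d\le1+\beta_d$.

\smallskip
This proves \eqref{eq:goal} for every row, so the resulting branching set is admissible. Suppose finally that $u^0=0$ and that all earlier choices were $0$. Then all earlier entries vanish, and $\sigma_j=m_{j+1}=0$. So the values offered are $-1$ and $0$, and the set is centred.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Apply Proposition~\ref{prop:branch} with $u^0=0$, and then Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Simple polyominoes}
Cutting a collection of cells will leave some edges that lie in no cell, so we work in slightly greater generality. A \emph{grid complex} is a finite union $Y$ of cells, edges of cells and lattice points. It is \emph{simple} if $\RR^2\setminus Y$ is connected. The \emph{rows} of $Y$ are the connected components of its intersections with the lines $y=n$, $n\in\ZZ$, and its \emph{columns} are defined in the same way using vertical lines. Let $G(Y)$ be the bipartite graph in which a row and a column are adjacent if they meet. Its edges are the points of $Y\cap\ZZ^2$.

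For collections of cells the next lemma is in \cite{QSS,CNU1}.

\begin{lemma}\label{lem:grid}
Let $Y$ be a simple grid complex, and let $\MQ$ be the set of cells contained in $Y$. Then $G(Y)$ is chordal bipartite, $L_{G(Y)}=L_\MQ$ and $I_{G(Y)}=I_\MQ$.
\end{lemma}

\begin{proof}
A chordless cycle of $G(Y)$ traces a closed polygon in $Y$, with one side in each row and each column of the cycle. Since there is no chord, the polygon is simple. Since $Y$ is simple, the interior of the polygon lies in $Y$.

If the cycle has length at least six, the polygon has a reflex corner. Prolong the horizontal side at that corner into the interior, until it first hits the polygon. The point reached lies on a vertical side which is not adjacent to the prolonged side. So the column of that vertical side meets the row of the prolonged side. This is a chord, a contradiction.

Thus $G(Y)$ is chordal bipartite, and its $4$-cycles are exactly the boundaries of the inner intervals of $\MQ$. The two equalities follow.
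\end{proof}

\begin{corollary}\label{cor:simple}
Every simple collection of cells is Knutson.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:grid} to $Y=|\MP|$, and use Theorem~\ref{thm:chordal}.
\end{proof}

\section{Knutson polyominoes with holes}\label{sec:holes}

\begin{definition}\label{def:chain}
A strip \emph{links} a hole $D$ to a hole $D'$ if the cell just to its left is a rightmost cell of $D$, and the cell just to its right is a leftmost cell of $D'$. The holes of $\MP$ \emph{form a chain} if they can be listed as $D_1,\dots,D_k$ so that, for each $1\le j<k$, some strip links $D_j$ to $D_{j+1}$.
\end{definition}

The condition is empty when $k\le1$. It also holds, for instance, when $\MP$ is obtained by removing from the interior of a rectangle any number of pairwise disjoint closed rectangles that all meet one horizontal line of cells.

\begin{theorem}\label{thm:main}
Let $\MP$ be a collection of cells which has at most one hole or, more generally, whose holes form a chain. Then $I_\MP$ is a Knutson ideal. More precisely, $I_\MP\in\MC_f$ for a homogeneous polynomial $f$ with coefficients $\pm1$ such that $\ini_<(f)=x^{\one}$. Neither $f$ nor $<$ depends on $K$.
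\end{theorem}

The proof needs three lemmas. The first provides a $\Gamma$-free ordering for which the members of $\MW_1$ are connected in the plane.

Let $Y$ be a simple grid complex. Define a graph $\tau(Y)$ whose vertices are the columns of $Y$. It has one edge for each connected component of $Y\cap\{n<x<n+1\}$, $n\in\ZZ$, and this edge joins the two columns which bound the component. Contracting every maximal vertical segment of $Y$ to a point is a homotopy equivalence $Y\to\tau(Y)$. By Alexander duality $H_1(Y)=0$, so $\tau(Y)$ is a forest. The columns which meet a given horizontal segment of $Y$ form a path in $\tau(Y)$. By a \emph{subtree} of a forest we mean a non-empty set of vertices inducing a connected subgraph.

\begin{lemma}\label{lem:order}
Let $G$ be a chordal bipartite graph, and let $\tau$ be a forest on its set of columns such that every non-empty $N(r)$ is a subtree of $\tau$. Then $G$ has a $\Gamma$-free ordering for which every member of $\MW_1$ is a subtree of $\tau$.
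\end{lemma}

\begin{proof}
It suffices to make every tail a subtree. Adding edges to $\tau$ without creating cycles does not change the subgraph induced on any $N(r)$, so we may assume that $\tau$ is a tree. Call a column a \emph{nest point} if the sets $N(r)$ containing it are totally ordered by inclusion. The first column of a $\Gamma$-free ordering is a nest point.

We claim that if $G$ has at least two columns and $c$ is one of them, then some leaf of $\tau$ other than $c$ is a nest point. We use induction on the number of columns.

First, there is a nest point $d\ne c$. (This is well known, see \cite{BK}.) If no $N(r)$ contains both $c$ and another column, take a nest point of $G-c$. Otherwise glue two copies of $G$ at $c$. The result is chordal bipartite, and $c$ is not a nest point of it, so one of its nest points gives $d$.

If $d$ is a leaf, we are done. If not, let $E$ be a component of $\tau-d$ which does not contain $c$. Apply the induction hypothesis to the restriction of $G$ to the columns $E\cup\{d\}$, with $d$ in the role of $c$. We get a leaf $e\in E$ of $\tau$ which is a nest point of the restriction. Let $N(r)$ and $N(r')$ contain $e$. If both contain $d$, they are nested because $d$ is a nest point. Otherwise, say $d\notin N(r)$, so that $N(r)\subseteq E$. If also $d\notin N(r')$, both sets lie in $E$ and are nested. If $d\in N(r')$, the restriction of $N(r')$ is not contained in $N(r)$, so it contains $N(r)$. Hence $e$ is a nest point of $G$, and the claim is proved.

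Now order the columns by repeatedly removing a leaf which is a nest point of the remaining graph. Removing a leaf from a tree keeps subtrees connected, so all tails are subtrees. Order the rows so that, if $r<r'$ and $N(r)\neq N(r')$, the largest column in their symmetric difference lies in $N(r')$. Let $r<r'$ and $c\in N(r)\cap N(r')$. The tails of $r$ and $r'$ that start at $c$ are nested, because $c$ was a nest point when it was removed. By the order of the rows, the first is contained in the second. This is \eqref{eq:gamma}.
\end{proof}

\begin{discussion}\label{disc:cut}
Let the holes $D_1,\dots,D_k$ of $\MP$ form a chain, with $k\ge1$, and let $U$ be the unbounded component of $\RR^2\setminus|\MP|$. For $1\le j<k$, choose a strip $\MB_j$ linking $D_j$ to $D_{j+1}$. The cell just to the left of a leftmost cell of $D_1$ belongs to $\MP$; let $\MB_0$ be its strip. Similarly, let $\MB_k$ be the strip just to the right of a rightmost cell of $D_k$. Write
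\[
|\MB_j|=[\ell_j,\rho_j]\times[y_j,y_j+1]\qquad(0\le j\le k).
\]
Then
\begin{equation}\label{eq:slab}
\ell_0<\rho_0<\ell_1<\rho_1<\dots<\ell_k<\rho_k,\qquad D_j\subset\{\rho_{j-1}<x<\ell_j\}.
\end{equation}
In particular, the left end of $\MB_0$ and the right end of $\MB_k$ border on $U$. Define
\[
\MQ=\MP\setminus\bigcup_{j=0}^k\MB_j,\qquad Y=|\MP|\setminus\bigcup_{j=0}^k\bigl([\ell_j,\rho_j]\times(y_j,y_j+1)\bigr),\qquad Y_j=Y\cup|\MB_j|.
\]
Thus $Y$ retains the top and bottom sides of the strips. Both $Y$ and $Y_j$ are grid complexes with vertex set $V(\MP)$, and their sets of cells are $\MQ$ and $\MQ\cup\MB_j$. The removed bands join $U,D_1,\dots,D_k,U$ in a cycle, and these regions stay connected when one band is put back. Hence $Y$ and all the $Y_j$ are simple.
\end{discussion}

\begin{lemma}\label{lem:sep}
With the notation of Discussion~\ref{disc:cut}, the following hold.
\begin{enumerate}
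\item No path in $Y$ joins the top side of some $\MB_i$ to the bottom side of some $\MB_j$.
\item If $i<j$, every path in $Y$ from the top side of $\MB_i$ to the top side of $\MB_j$ meets the column of $Y$ through $(\ell_j,y_j+1)$.
\item If $i<j$, every path in $Y$ from the bottom side of $\MB_i$ to the bottom side of $\MB_j$ meets the column of $Y$ through $(\rho_i,y_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Traverse the horizontal midlines of $\MB_0,\dots,\MB_k$ from left to right. Join consecutive midlines by simple polygonal arcs in $D_1,\dots,D_k$, and close up by such an arc in $U$. This gives an oriented simple closed polygon disjoint from $Y$. All the top sides lie in the region on its left, and all the bottom sides lie in the region on its right.

(2) Let $c$ be the column of $|\MP|$ which contains the left end of $\MB_j$. Prolong $c$ slightly at both ends. By \eqref{eq:slab} no hole meets the line $x=\ell_j$, so the added parts lie in $U$. Join their ends by a polygonal arc in $U$. We get a closed curve $J$ which avoids the holes and meets $|\MP|$ exactly in $c$, traversing it once.

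The winding number of $J$ is constant on each of the connected sets
\[
|\MB_0|\cup D_1\cup|\MB_1|\cup\dots\cup|\MB_{j-1}|\cup D_j\qquad\text{and}\qquad|\MB_j|\setminus c .
\]
The two values differ, because these sets adjoin the left end of $\MB_j$ from opposite sides. So the given path meets $c$. By \eqref{eq:slab}, $c\cap Y$ consists of the two columns of $Y$ through $(\ell_j,y_j+1)$ and $(\ell_j,y_j)$. By (1), the path does not meet the second.

(3) This is (2) after a rotation by $180^\circ$.
\end{proof}

\begin{lemma}\label{lem:ineq}
Choose $t_C\in\{-1,0\}$ for every cell $C$ of $\MB_0\cup\dots\cup\MB_k$, and let $u^t=\sum_Ct_C\lambda_C$. As a vector on the edges of $G(Y)$, $u^t$ has all row sums zero. Its column sums $b$ satisfy $b(W)\ge-1$ for every subtree $W$ of $\tau(Y)$.
\end{lemma}

\begin{proof}
The vector $u^t$ is supported on the top and bottom sides of the strips, and these sides are pairwise disjoint. Fix $j$. For $\ell_j\le n<\rho_j$, let $t_n$ be the value chosen for the cell of $\MB_j$ with left side on $x=n$. Put $t_{\ell_j-1}=t_{\rho_j}=0$. For $\ell_j\le p\le q\le\rho_j$, telescoping gives
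\begin{equation}\label{eq:tele}
\sum_{n=p}^q u^t_{(n,y_j+1)}=t_{p-1}-t_q,\qquad\sum_{n=p}^q u^t_{(n,y_j)}=t_q-t_{p-1}.
\end{equation}
Taking $p=\ell_j$ and $q=\rho_j$ shows that the row sums vanish. In general both sums in \eqref{eq:tele} are at least $-1$. The first is non-negative if $p=\ell_j$, and the second is non-negative if $q=\rho_j$.

The columns meeting one side of a strip form a path in the forest $\tau(Y)$. So those in $W$ form a subpath, possibly empty. Hence each side met by the columns of $W$ contributes to $b(W)$ one sum of the form \eqref{eq:tele}.

Since $W$ is a subtree, any two points on its columns are joined by a path in $Y$ which meets no column outside $W$. By Lemma~\ref{lem:sep}(1), the columns of $W$ meet only top sides or only bottom sides. In the first case, Lemma~\ref{lem:sep}(2) gives $p=\ell_j$ on every side met except possibly the leftmost one. In the second case, Lemma~\ref{lem:sep}(3) gives $q=\rho_j$ on every side met except possibly the rightmost one. So at most one contribution is negative, and it is at least $-1$.
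\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\MP$ is simple, the polynomial constructed for Corollary~\ref{cor:simple} has the stated properties. Otherwise we use the notation of Discussion~\ref{disc:cut}.

By Lemma~\ref{lem:grid}, $G(Y)$ is chordal bipartite and $L_{G(Y)}=L_\MQ$. Take the $\Gamma$-free ordering which Lemma~\ref{lem:order} gives for $\tau(Y)$, and let $\mu_1,\dots,\mu_h$ be the basis of $L_\MQ$ from Discussion~\ref{disc:gamma}. Let $C_1,\dots,C_m$ be the cells of $\MB_0\cup\dots\cup\MB_k$, in any order. Then
\[
\lambda_{C_1},\dots,\lambda_{C_m},\mu_1,\dots,\mu_h
\]
is a basis of the saturated lattice $L_\MP$.

Single columns and members of $\MW_1$ are subtrees of $\tau(Y)$. So, by Lemma~\ref{lem:ineq}, Proposition~\ref{prop:branch} applies to $u^t$ for every choice $t$ of values in $\{-1,0\}$ on these cells. It gives an admissible branching set $X^t$ in $u^t+L_\MQ$, which is centred for $t=0$. The union $X=\bigcup_tX^t$ is then an admissible centred branching set in $L_\MP$, whose first $m$ steps always offer the values $0$ and $-1$. The polynomial attached to it by Theorem~\ref{thm:criterion} is
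\[
f=\sum_t(-1)^{\sum_Ct_C}\sum_{u\in X^t}\sgn_{X^t}(u)\,x^{\one+u}.
\]
This expression does not depend on the order of $C_1,\dots,C_m$, nor on $K$.

Fix $j$, and order the cells $C_i$ so that those of $\MB_j$ come last. Theorem~\ref{thm:criterion} shows that the ideal of the lattice $L_{\MQ\cup\MB_j}$ lies in $\MC_f$. By Lemma~\ref{lem:grid}, applied to $Y_j$, this ideal is $I_{\MQ\cup\MB_j}$.

An inner interval of $\MP$ cannot contain cells of both $\MB_i$ and $\MB_j$ for $i<j$. If it did, by \eqref{eq:slab} it would contain the cell just to the right of $\MB_i$, which is not in $\MP$. Therefore
\begin{equation}\label{eq:sum}
I_\MP=I_{\MQ\cup\MB_0}+\dots+I_{\MQ\cup\MB_k}\in\MC_f .
\end{equation}
This completes the proof.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\MP$ and $<$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The ideal $\ini_<(I_\MP)$ is square-free, and $I_\MP$ is radical.
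\item If $\MP$ is not simple, the binomials of the cycles of $G(Y_0),\dots,G(Y_k)$ form a Gr\"obner basis of $I_\MP$ with respect to $<$.
\item If $K$ has prime characteristic, then $K[\MP]$ is $F$-pure.
\item If $I_\MP$ is prime, then $K[\MP]$ is normal and Cohen--Macaulay. If $K$ is algebraically closed, then $S/\mathfrak p$ is normal and Cohen--Macaulay for every minimal prime $\mathfrak p$ of $I_\MP$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (3) follow from Theorem~\ref{thm:knutson}. Part (2) follows from Theorem~\ref{thm:knutson}(2) and \eqref{eq:sum}, since $I_{\MQ\cup\MB_j}=I_{G(Y_j)}$. If $I_\MP$ is prime, it equals the toric ideal $I_{L_\MP}$, and it has a square-free initial ideal by (1). If $K$ is algebraically closed, a minimal prime of the binomial ideal $I_\MP$ is, after rescaling the variables, the sum of an ideal of variables and a homogeneous toric ideal in the remaining variables \cite{ES}. It lies in $\MC_f$, so it has a square-free initial ideal. In both cases (4) follows from \cite{St,Ho}.
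\end{proof}

\begin{example}
Remove from $[0,5]\times[0,5]$ its four corner cells, its central cell and the four neighbours of the central cell. Let $\MP_k$ be the union of the translates of this polyomino by $(4j,0)$ for $0\le j<k$; see Figure~\ref{fig:chain}. Its $k$ holes form a chain, linked by strips of one cell.

The inner intervals $[1,4]\times[0,1]$, $[4,5]\times[1,4]$, $[1,4]\times[4,5]$ and $[0,1]\times[1,4]$ form a zig-zag walk, because no inner interval contains two of their corners $(4,0)$, $(5,4)$, $(1,5)$, $(0,1)$. So $I_{\MP_k}$ is not prime, by \cite[Corollary 3.6]{MRR1}. By Theorem~\ref{thm:main} it is Knutson, and hence radical, for every $k\ge1$.
\end{example}

\begin{figure}[h]
\begin{verbatim}
                    . # # # . # # # . # # # .
                    # # . # # # . # # # . # #
                    # . . . # . . . # . . . #
                    # # . # # # . # # # . # #
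                    . # # # . # # # . # # # .
\end{verbatim}
\caption{The polyomino $\MP_3$. Its cells are marked by \#.}\label{fig:chain}
\end{figure}

\section{A prime collection of cells which is not Knutson}\label{sec:two}

We now show that the hypothesis of Theorem~\ref{thm:main} cannot be dropped for two holes, even if the ideal is prime. Let $\MA$ consist of the cells of the five rectangles
\begin{gather*}
R_0=[0,2]\times[0,1],\qquad R_1=[2,3]\times[1,2],\qquad R_2=[3,4]\times[-1,1],\\
R_3=[0,3]\times[-2,-1],\qquad R_4=[-1,0]\times[-1,0].
\end{gather*}
The only points lying in two of them are
\[
a_0=(2,1),\quad a_1=(3,1),\quad a_2=(3,-1),\quad a_3=(0,-1),\quad a_4=(0,0),
\]
where $R_i\cap R_{i+1}=\{a_i\}$ with indices modulo $5$. For $1\le i\le4$, the points $a_{i-1}$ and $a_i$ are the ends of one side of $R_i$. The points $a_4$ and $a_0$ are opposite corners of $R_0$, and its other corners are $v=(0,1)$ and $c=(2,0)$. Let $\MA'$ be the image of $\MA$ under the rotation by $180^\circ$ about $v$. Then $|\MA|\cap|\MA'|=\{v\}$, and $\MP=\MA\cup\MA'$ has $18$ cells and two holes; see Figure~\ref{fig:two}.

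\begin{figure}[h]
\begin{verbatim}
                         . # # # . . . .
                         # . . . # . . .
                         # . # # . . # .
                         . # . . # # . #
                         . . . # . . . #
                         . . . . # # # .
\end{verbatim}
\caption{The collection $\MP=\MA\cup\MA'$.}\label{fig:two}
\end{figure}

\begin{theorem}\label{thm:two}
Over every field, $I_\MP$ is prime and $K[\MP]$ is not normal. Consequently $I_\MP$ has no square-free initial ideal, and it is not Knutson.
\end{theorem}

\begin{proof}
We first show that $K[\MA]$ is a domain. Each inner interval of $\MA$ lies in one $R_i$. Since the $\lambda_C$ are linearly independent, there is a monomial order that selects the diagonal terms or the anti-diagonal terms of the inner minors, independently in each $R_i$. For either choice, the inner minors of $R_i$ form a Gr\"obner basis, and their initial terms avoid two opposite corners of $R_i$.

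Fix $0\le n\le4$. In $R_0$ avoid $a_4$ and $a_0$. In $R_i$ avoid $a_i$ if $1\le i\le n$, and avoid $a_{i-1}$ if $i>n$. Then initial terms from different rectangles are coprime, so the inner minors of $\MA$ form a Gr\"obner basis. No initial term involves $x_{a_n}$, so $x_{a_n}$ is a non-zerodivisor on $K[\MA]$.

Now invert $x_{a_0},\dots,x_{a_4}$. For $1\le i\le4$, the relations of $R_i$ just eliminate those variables of $R_i$ which lie neither in the row nor in the column of $a_{i-1}$. None of these variables belongs to another rectangle. So the localized ring is a localization of a polynomial ring over the determinantal ring $K[R_0]$, which is a domain. Hence $K[\MA]$ is a domain, and so is $K[\MA']$.

We have $K[\MP]=K[\MA]\otimes_{K[x_v]}K[\MA']$, and both factors are torsion-free, hence flat, over $K[x_v]$. Thus $K[\MP]$ is flat over both factors, and every variable is a non-zerodivisor on $K[\MP]$. It follows that $I_\MP=I_\MP T\cap S=I_{L_\MP}$ is a toric ideal.

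For $1\le i\le4$, let $p_i$ and $q_i$ be the corners of $R_i$ opposite to $a_{i-1}$ and $a_i$. In $K[\MP]$ we have $x_{a_{i-1}}x_{p_i}=x_{a_i}x_{q_i}$. Multiplying these relations and cancelling gives $x_{a_0}\prod_ix_{p_i}=x_{a_4}\prod_ix_{q_i}$. Together with $x_vx_c=x_{a_0}x_{a_4}$, this yields
\[
x_vM=g^2,\qquad\text{where}\quad M=x_c\prod_{i=1}^4x_{p_i}x_{q_i},\quad g=x_{a_4}\prod_{i=1}^4x_{q_i}.
\]
In the same way $x_vM'=(g')^2$ for the corresponding monomials of $\MA'$. Hence $MM'=(gg'/x_v)^2$. If $K[\MP]$ were normal, $MM'$ would be a square in $K[\MP]$.

In each of the ten rectangles, the variables dividing $MM'$ lie on a single side. So setting all other variables equal to zero kills every inner minor. This defines a homomorphism from $K[\MP]$ to a polynomial ring, which sends $MM'$ to a product of $18$ distinct variables. That product is not a square, so $K[\MP]$ is not normal. The last assertions follow from \cite[Proposition 13.15]{St} and Theorem~\ref{thm:knutson}(1).
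\end{proof}

\end{document}
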